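\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{The Stembridge Equality and All Coincidences of Schubert Products in the Quantum $K$-Theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

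\begin{document}
\maketitle

\begin{abstract}
The Stembridge equality $g_{\rho/\mu}=g_{\rho/\mu^T}$ for skew dual stable Grothendieck polynomials says that two different pairs of Schubert classes have the same product in the $K$-theory of a Grassmannian. We lift it to quantum $K$-theory, and in that ring we classify all equalities between products of two Schubert classes, for every Grassmannian. They are generated by commutativity, Seidel shifts, and three families of reflections, one of which is the Stembridge equality. In particular, a product determines its two factors up to order and Seidel shift unless one of them has a periodic boundary. The proof combines the Galois group of the Bethe equations with Loewy's theorem on matrices with equal principal minors.
\end{abstract}

\section{Introduction}

In this paper, we find every solution of the equation
\[
\cO^{\lambda}\star\cO^{\mu}=q^d\,\cO^{\lambda'}\star\cO^{\mu'}
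\]
in the quantum $K$-theory ring of the Grassmannian $\Gr(k,n)$, where $\cO^\lambda$ is the class of the structure sheaf of a Schubert variety.

A skew Schur function records a product of two Schubert classes in cohomology. Equalities among skew Schur functions were classified for ribbons by Billera, Thomas and van Willigenburg \cite{btw}. Reiner, Shaw and van Willigenburg \cite{rsw} found many more, including the Stembridge equality $s_{\rho/\mu}=s_{\rho/\mu^T}$ for a staircase $\rho$, and McNamara and van Willigenburg \cite{mw} conjectured a complete list. By contrast, Rajan \cite{rajan} showed that tensor products of irreducible representations of a simple Lie algebra factor uniquely.

In $K$-theory, the product is recorded by the skew dual stable Grothendieck polynomial $g_{\lambda/\mu}$. Alwaise et al.\ \cite{involve} asked which of these coincide and answered the question for ribbons. Abney-McPeek, An and Ng \cite{aan} then proved that $g_{\rho/\mu}=g_{\rho/\mu^T}$. It is natural to ask what singles out this identity and which others exist. We answer both questions for the quantum product.

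\subsection{Outline of the paper}

In Section 2, we index the classes $q^d\cO^\lambda$ by lattice paths $P$ on a cylinder and write them as $\cO^P$. We then define three moves on pairs of paths: \emph{swaps}, \emph{shifts} and \emph{reflections}. A reflection is available only when one path is \emph{periodic}, meaning that its word of $n$ steps is a proper power of a shorter word.

In Section 3, we prove that the moves give equalities.

\begin{theorem}\label{sufficient}
Swaps, shifts and reflections preserve the product $\cO^P\star\cO^Q$.
\end{theorem}

One type of reflection gives a quantum Stembridge equality, which becomes $g_{\rho/\mu}=g_{\rho/\mu^T}$ at $q=0$.

\begin{corollary}\label{stembridge}
Let $\delta=(k-1,k-2,\dots,1)$. In $\QK(\Gr(k,2k))$ we have $\cO^\delta\star\cO^\mu=\cO^\delta\star\cO^{\mu^T}$ for every partition $\mu$ in the $k\times k$ square.
\end{corollary}

In Section 4, we prove our main result, which says that there are no other equalities.

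\begin{theorem}\label{main}
Let $0<k<n$. Then $\cO^P\star\cO^Q=\cO^{P'}\star\cO^{Q'}$ in $\QK(\Gr(k,n))$ if and only if $(P',Q')$ is obtained from $(P,Q)$ by a sequence of swaps, shifts and reflections.
\end{theorem}

The next statement follows at once from Theorem \ref{main} and the definition of the moves.

\begin{corollary}
If neither $P$ nor $Q$ is periodic, then $\cO^P\star\cO^Q$ determines $(P,Q)$ up to a swap and a shift. This applies to all pairs when $\gcd(k,n)=1$. When $n=2k$ and $k$ is prime, every equality follows from swaps, shifts and Corollary \ref{stembridge}.
\end{corollary}

\begin{remark}
An equality between the polynomials $g_{\lambda/\mu}$ is an equality of products modulo $q$, which is a weaker condition than the one we study. We do not classify equalities modulo $q$, and we do not settle the conjecture of \cite{mw}.
\end{remark}

\section{Preliminaries}

\subsection{Partitions and Paths}

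Fix $0<k<n$. As in Postnikov's work on quantum cohomology \cite{postnikov}, we use a cylinder.

\begin{definition}
A \emph{path} is a bi-infinite lattice path in $\Z^2$, with unit east and north steps, that is invariant under translation by $(n-k,k)$.
\end{definition}

We name a step by its starting vertex and a cell by its southwest corner. The cell $(x,y)$ lies in column $x$ and row $y$. We write $P\le Q$ if in every row the north step of $P$ is weakly left of that of $Q$.

A partition $\lambda$ in the $k\times(n-k)$ rectangle gives the path $P_\lambda$ with north steps $(\lambda_{k-y},y)$ for $0\le y<k$. These are exactly the paths through the origin, so every path is $P_\lambda+(d,-d)$ for a unique $\lambda$ and $d\in\Z$.

Whenever $e$ is a common divisor of $k$ and $n$, we put $(u,v)=(n-k,k)/e$. A path is \emph{$e$-periodic} if it is invariant under translation by $(u,v)$, and \emph{periodic} if it is $e$-periodic for some $e>1$.

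\subsection{Quantum $K$-Theory}

The ring $\QK(\Gr(k,n))$ is a commutative deformation of $K(\Gr(k,n))$ with $\Z[q]$-basis $\{\cO^\lambda\}$; see \cite{bm}. We invert $q$ and put
\[
\cO^P=q^d\cO^\lambda\qquad\text{for }P=P_\lambda+(d,-d).
\]

Let $\lambda^\vee$ be the complement of $\lambda$ in the rectangle, and let $G_\lambda$ be the stable Grothendieck polynomial. The coefficient of $g_\nu$ in $g_{\lambda/\mu}$ is the coefficient of $G_\lambda$ in $G_\mu G_\nu$. By \cite[Section 8]{buch}, it is the Euler characteristic of $(1-\cO^{(1)})\cO^{\lambda^\vee}\cO^\mu\cO^\nu$. Since $1-\cO^{(1)}$ is a unit, $g_{\lambda/\mu}$ and the classical product $\cO^{\lambda^\vee}\cO^\mu$ determine each other.

\subsection{Bethe Roots}

To the point $(x,y)\in\Z^2$ we attach the \emph{monomial} $m_{x,y}=z^{x+y}(1-z)^{-y}$. Adding points multiplies monomials, and
\begin{equation}\label{pascal}
m_{x,y+1}=m_{x+1,y}+m_{x+1,y+1}.
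\end{equation}
Put $t=m_{n-k,k}=z^n/(1-z)^k$. For a common divisor $e$ of $k$ and $n$, put $s=m_{u,v}$, so that $s^e=t$. We use the fields
\[
E=\Q(t)\ \subseteq\ B=\Q(s)\ \subseteq\ F=\Q(z),\qquad [B:E]=e,\quad [F:B]=u+v.
\]

Let $\zeta$ be a primitive $n$th root of unity, and let $\Psi\in\Q[[z]]$ be the compositional inverse of $z(1-z)^{-k/n}$. The conjugates of $z$ over $E$ are $z_i=\Psi(\zeta^it^{1/n})$ for $i\in\Z/n$. Note that $s(z_i)=s(z_j)$ exactly when $i\equiv j\pmod e$. Let $\Omega$ be the field generated by the $z_i$, and regard $\Gamma=\operatorname{Gal}(\Omega/E)$ as a group of permutations of $\Z/n$. We identify $F\otimes_E\Omega$ with $\Omega^n$ by $f\mapsto(f(z_i))_i$. The monodromy used in the next lemma is familiar from the exclusion process on a ring \cite{prolhac}.

\begin{lemma}\label{galois}
The group $\Gamma$ contains a transposition and all invertible affine maps of $\Z/n$. Every $\Gamma$-invariant equivalence relation is congruence modulo some divisor $e$ of $n$, and if $e<n$ then $e\mid k$. Hence every field $B$ with $E\subseteq B\subsetneq F$ is one of the fields $\Q(s)$.
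\end{lemma}

\begin{proof}
The automorphisms of $\Q(\zeta)((t^{1/n}))$ over $\Q((t))$ give the affine maps. Invariance under $i\mapsto i+1$ forces an equivalence relation to be a congruence.

Outside $\{0,1,\infty\}$, the function $t$ has only the simple critical point $z=n/(n-k)$. So the monodromy around the three branch points gives elements $\sigma_0,\sigma_1,\sigma_\infty\in\Gamma$ with product $1$, where $\sigma_0$ is an $n$-cycle, $\sigma_1$ is a transposition, and $\sigma_\infty$ has two cycles, of lengths $k$ and $n-k$. If $e<n$, then $\sigma_1$ fixes each class. Thus $\sigma_\infty$ permutes the $e$ classes cyclically, and $e\mid k$. The last claim is the Galois correspondence.
\end{proof}

We use the Bethe ansatz of Gorbounov and Korff \cite{gk}; see also \cite{gkm}, where the equivariant parameters are to be set to $1$. It says that $\cO^\lambda\mapsto G_\lambda(1-x_1,\dots,1-x_k)$ is a ring homomorphism whenever the $x_i$ are distinct, nonzero, and satisfy $(1-x_i)^n\prod_{j\ne i}(x_j/x_i)=(-1)^{k-1}q$. Taking $x_i=1-z_i$ gives the following form.

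\begin{theorem}[Gorbounov--Korff]
For each $k$-subset $I\subseteq\Z/n$, there is a ring homomorphism $\chi_I:\QK(\Gr(k,n))\to\Omega$ with
\[
\chi_I(\cO^\lambda)=G_\lambda(z_i:i\in I),\qquad \chi_I(q)=(-1)^{k-1}t\prod_{i\in I}(1-z_i).
\]
\end{theorem}

For a path $P$, let $M_P$ be the $n\times k$ matrix with entries $m_{x,y}(z_i)$, where $(x,y)$ runs over the north steps of $P$ in rows $0,\dots,k-1$. Let $D_I(P)$ be its maximal minor with row set $I$.

\begin{lemma}\label{characters}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\chi_I(\cO^P)=D_I(P)/D_I(P_\emptyset)$.
\item The maps $\chi_I$ have no common nonzero element in their kernels.
\item For some $I$ and some expansion of the $z_i$ at $t=\infty$, every $\chi_I(\cO^P)$ tends to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P=P_\lambda$, part (a) is the bialternant formula
\[
G_\lambda=\det\big(z_i^{\lambda_j+k-j}(1-z_i)^{j-1}\big)\big/\det\big(z_i^{k-j}\big);
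\]
see \cite[Section 2.2]{sz}. Rotating the columns of $M_P$ gives
\begin{equation}\label{translate}
D_I(P+(a,b))=\big((-1)^{k-1}t\big)^{-b}\prod_{i\in I}m_{a,b}(z_i)\cdot D_I(P).
\end{equation}
For $(a,b)=(1,-1)$ the factor is $\chi_I(q)$, which proves (a) in general.

At $t=0$, the expansion of $\chi_I(q^d\cO^\lambda)$ is $(-1)^{(k-1)d}s_\lambda(\zeta^i:i\in I)\,t^{d+|\lambda|/n}$ plus higher terms. The matrix $(s_\lambda(\zeta^i:i\in I))_{I,\lambda}$ is invertible, because up to row scaling it is the $k$th exterior power of $(\zeta^{ij})$. Looking at the terms with least $nd+|\lambda|$ proves (b).

At $t=\infty$, let $I$ index the $k$ roots that tend to $1$. The values $1-z_i$ are asymptotic to the distinct $k$th roots of $1/t$, and $m_{x,y}(z_i)\sim(1-z_i)^{-y}$. So the leading term of $D_I(P)$ is a nonzero Vandermonde determinant independent of $P$. This proves (c).
\end{proof}

\subsection{The Space of a Path}

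Let $L_P\subseteq F$ be the $E$-span of the monomials of the north steps of $P$. Then $L_{P+w}=m_wL_P$, and $L_P\otimes\Omega$ is the column space of $M_P$.

The $k$ monomials in rows $0,\dots,k-1$ have distinct orders of vanishing at $z=0$ modulo $n$. They therefore form a basis of $L_P$, and the orders of the nonzero elements of $L_P$ are exactly the numbers $x+y$ for north steps $(x,y)$. This set of orders records the sequence of steps of $P$, so we obtain the following lemma.

\begin{lemma}\label{orders}
If $fL_P=L_{P'}$ for some $f\in F$, then $P'$ is a translate of $P$. A path $P$ is $e$-periodic if and only if $sL_P=L_P$, and then $\dim_BL_P=v$.
\end{lemma}

For $f,g\in\Q[z^{\pm1},(1-z)^{-1}]$, define
\[
[f,g]_s=\sum_{j\in\Z}s^j\Res_{z=0}\big(s^{-j}fg\,dz\big).
\]
The sum is finite, since $s^{-j}fg\,dz$ has no pole at $0$ for $j\ll0$ and no other pole for $j\gg0$. It extends to a nondegenerate $B$-bilinear form on $F$, and
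\begin{equation}\label{twoforms}
[f,g]_s=\sum_{j=0}^{e-1}s^j\,[s^{-j}f,g]_t.
\end{equation}

To an east step $(x',y')$ we attach $m^\vee_{x',y'}=z^{-x'-y'-1}(1-z)^{y'-1}$. We say that a north step $(x,y)$ \emph{sees} this east step if $\Res_{z=0}(m_{x,y}m^\vee_{x',y'}\,dz)\neq0$. This residue is the coefficient of $z^{x'+y'-x-y}$ in $(1-z)^{y'-y-1}$. Hence
\begin{equation}\label{sees}
(x,y)\text{ sees }(x',y')\iff x'+y'\ge x+y\ \text{ and }\ (y'\le y\text{ or }x'<x).
\end{equation}

\begin{lemma}\label{annihilator}
No north step of a path sees an east step of the same path. If $S$ is $e$-periodic, with $e\geq 1$, then $L_S$ consists of the $f\in F$ with $[f,m^\vee_{x',y'}]_s=0$ for all east steps $(x',y')$ of $S$.
\end{lemma}

\begin{proof}
If both steps lie on one path and $x'+y'\ge x+y$, then the east step comes later, so $y'>y$ and $x'\ge x$. This proves the first claim. The $u$ elements $m^\vee_{x',y'}$ in one period of $S$ have distinct orders modulo $u+v$, so they are independent over $B$. Their common annihilator has dimension $v$ and contains $L_S$.
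\end{proof}

\subsection{Principal Minors}

A \emph{cut} of a square matrix $A$ is a set $J$ of indices such that $J$ and $J^c$ both have at least two elements, and the submatrices $A[J,J^c]$ and $A[J^c,J]$ both have rank at most one. We need the following case of the main theorem of \cite{loewy}.

\begin{theorem}[Loewy]\label{loewy}
Let $A$ be a matrix of size at least $4$ over a field, with no zero entry and no cut. If $A'$ has the same principal minors as $A$, then $A'$ is diagonally similar to $A$ or to $A^T$.
\end{theorem}

\subsection{Statement of the Problem}

A \emph{reverse hook} is a row of cells, possibly with a column of cells standing on its rightmost cell.

\begin{definition}\label{admissible}
Let $e>1$ be a common divisor of $k$ and $n$. A path $Q$ is \emph{$e$-admissible}, with \emph{reflection} $Q^*$, in each of the following three situations.
\begin{enumerate}[label=(\Roman*)]
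\item \emph{Hook type.} Here $(u,v)\ne(1,1)$. Let $S\le S'$ be $e$-periodic paths with a common vertex. Suppose that the edge-connected components of the region between them are the translates $\theta_j=\theta_0+j(u,v)$ of a reverse hook $\theta_0$ with bottom row $0$. Let $Q$ be made of steps of $S$ and $S'$. Then $Q^*$ is the path made of such steps that has $\theta_{-j}$ on its left exactly when $Q$ has $\theta_j$ on its left.

\item \emph{Fence type.} Here $(u,v)\ne(1,1)$. Let $\kappa_j$ be the cell $j(u,v)$. Let $\theta_0$ be the reverse hook with cells $(1,0),\dots,(u,0),(u,1),\dots,(u,v-1)$, and let $\theta_j=\theta_0+j(u,v)$. These tiles form an infinite ribbon. Let $Q$ run along their boundaries. It is determined by the set $\mathcal T$ of tiles on its left. Indices are read modulo $e$, and the only condition is that $\theta_j\in\mathcal T$ implies $\kappa_j,\kappa_{j+1}\in\mathcal T$. We obtain $Q^*$ by applying $\kappa_j\mapsto\kappa_{-j}$ and $\theta_j\mapsto\theta_{-j-1}$ to $\mathcal T$.

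\item \emph{Staircase type.} Here $(u,v)=(1,1)$, the path $Q$ is arbitrary, and $Q^*$ is its image under $(x,y)\mapsto(-y,-x)$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{swap} replaces $(P,Q)$ by $(Q,P)$. A \emph{shift} replaces it by $(P+w,Q-w)$ for some $w\in\Z^2$. A \emph{reflection} replaces it by $(P,Q^*)$, provided that $P$ is $e$-periodic and $Q$ is $e$-admissible for the same $e$.
\end{definition}

Shifts express the known Seidel symmetry of quantum $K$-theory \cite{bcp,llsy}. Reflections are cylindric relatives of the ribbon staircase operation of \cite{rsw} and the compositions of \cite{mw}. In staircase type, $P_\delta$ is $k$-periodic and $P_\mu^*=P_{\mu^T}$, so Corollary \ref{stembridge} is a case of Theorem \ref{sufficient}.

\begin{example}
In $\Gr(4,12)$, take $e=4$ and $(u,v)=(2,1)$. The path of $(6,4,2)$ is $4$-periodic. In fence type, the set $\{\kappa_0,\kappa_1,\kappa_2,\theta_0\}$ gives the partition $(6,5,3,3)$. Reflecting it and translating by $2(u,v)$ gives $\{\kappa_0,\kappa_1,\kappa_2,\theta_1\}$, which is $(6,5,5,1)$. Therefore
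\[
\cO^{(6,4,2)}\star\cO^{(6,5,3,3)}=\cO^{(6,4,2)}\star\cO^{(6,5,5,1)}.
\]
\end{example}

\section{Proof of the Equalities}

We first study two periodic paths whose spaces differ by one dimension. We then show that each reflection is an orthogonal complement for a symplectic form. From now on we identify a north step with its monomial.

\subsection{Paths That Differ by a Reverse Hook}

\begin{lemma}\label{hook}
Let $S\le S'$ be distinct $e$-periodic paths with a common vertex. Then $\dim_B(L_S+L_{S'})\ge v+1$. Equality holds if and only if the components of the region between them are the translates of one reverse hook $\theta$ by the multiples of $(u,v)$. In that case, if the bottom row of $\theta$ is row $0$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The north steps of $S$ in rows $1,\dots,v-1$ form a $B$-basis of $L_S\cap L_{S'}$.
\item The north step of $S$ in row $0$ sees exactly the east steps of $S'$ in the columns of $\theta$.
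\item The north step of $S'$ in row $0$ sees exactly one east step of $S$, the one in the last column of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a north step $(x,y)$ of $S$ and an east step $(x',y')$ of $S'$. Since $S\le S'$, we cannot have both $x'<x$ and $y'>y$. By (\ref{sees}), the first sees the second exactly when
\begin{equation}\label{inside}
x'-x\ge y-y'\ge0.
\end{equation}
In that case the cell $(x',y)$ lies between the two paths.

Take one period of each path, starting at a common vertex, and form the matrix $([m_{x,y},m^\vee_{x',y'}]_s)$. By Lemma \ref{annihilator}, its rank is $\dim_B(L_S+L_{S'})-v$. Apart from zero rows and columns, it is block diagonal with one block for each component in the period. By (\ref{inside}), the first column of a component has a nonzero entry in the bottom row and in no other row. So the rank is at least one. It equals one exactly when there is a single component and all rows above its bottom row give zero rows of the matrix.

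Suppose that this is so, and call the bottom row $0$. A column with its lowest cell in row $y$ gives a nonzero entry in that row, so all columns have their lowest cell in row $0$. Applying (\ref{inside}) to row $1$ and the last column shows that row $1$ has at most one cell. Thus the component is a reverse hook. Conversely, the upper rows of a reverse hook give zero rows.

The zero rows give $v-1$ independent elements of $L_S\cap L_{S'}$, which proves (a). Part (b) follows from (\ref{inside}). For (c), let $x_1$ be the last column of $\theta$, so that the north step is $(x_1+1,0)$. East steps of $S$ in columns $x'>x_1$ have $y'>0$, and those in columns $x'<x_1$ have $x'+y'\le x_1$. By (\ref{sees}), only the east step in column $x_1$ is seen.
\end{proof}

\subsection{Proof for All Moves}

Let $R=\Q[s^{\pm1}]$ and $R_0=\Q[t^{\pm1}]$. The trace $\Tr:R\to R_0$ sends $s^j$ to $es^j$ if $e\mid j$, and to $0$ otherwise.

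\begin{lemma}\label{symplectic}
Let $Q$ be $e$-admissible. There exist $b_1,\dots,b_{v-1},\phi,\psi\in F$, independent over $B$, an alternating $R$-bilinear form $\omega$ on $V=R\phi\oplus R\psi$ with $\omega(\phi,\psi)$ a unit, and elements $f_j,f_j^*\in V$ for $0\le j<e$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The north steps of $Q$ in rows $0,\dots,k-1$ have the same $\Q$-span as the $k$ elements $s^jb_i$ and $f_j$, where $0\le j<e$. The same holds for $Q^*$ with $f^*_j$ in place of $f_j$.
\item Each of the lists $(f_j)$ and $(f^*_j)$ extends to an $R_0$-basis of $V$.
\item $\Tr\omega(f_i,f_j^*)=0$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we define $f_j$, and $f^*_j$ is defined from $Q^*$ by the same rule.

\medskip\noindent\textbf{Case 1: hook type.}
Let $b_y$ be the north step of $S$ in row $y$. Let $\phi$ and $\psi$ be the north steps of $S$ and $S'$ in row $0$, and put $\omega(\phi,\psi)=1$. These elements are independent by Lemma \ref{hook}. By (\ref{pascal}), the steps of $S'$ in rows $0,\dots,v-1$ have the same $\Q$-span as $\psi,b_1,\dots,b_{v-1}$. So (a) holds with $f_j=s^j\psi$ if $\theta_j$ is left of $Q$, and $f_j=s^j\phi$ otherwise. Part (b) is clear. The trace in (c) vanishes unless $i+j\equiv0\pmod e$. In that case $f_i$ and $f^*_j$ are multiples of the same vector, so it vanishes again.

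\medskip\noindent\textbf{Case 2: fence type.}
Take $b_y=m_{u,y}$, $\phi=1$, $\psi=z$ and $\omega(\phi,\psi)=1$. Independence follows from Lemma \ref{hook}, applied to the single cell $\kappa_0$. Put
\[
f_j=\begin{cases}
s^j\phi&\text{if }\kappa_j\notin\mathcal T,\\
s^j\psi&\text{if }\kappa_j\in\mathcal T\text{ and }\theta_j\notin\mathcal T,\\
s^jm_{u+1,v-1}=s^{j+1}(\phi-\psi)&\text{if }\theta_j\in\mathcal T.
\end{cases}
\]
Part (a) follows from (\ref{pascal}). Let $W_j\subseteq\Q\phi+\Q\psi$ be spanned by the vectors that occur in this list with an exponent of $s$ congruent to $j$ modulo $e$. These vectors are independent, which gives (b).

If $\kappa_j\notin\mathcal T$, then $W_j=\Q\phi$. Suppose that $\kappa_j\in\mathcal T$. Then $W_j$ is $\Q\psi$ if neither of $\theta_{j-1},\theta_j$ lies in $\mathcal T$, and $\Q(\phi-\psi)$ if both do. It is the whole plane if only $\theta_{j-1}$ does, and zero if only $\theta_j$ does. Reflection exchanges the two neighbors of a cell. So the space $W_{-j}$ for $Q^*$ is the $\omega$-orthogonal of the space $W_j$ for $Q$, which gives (c).

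\medskip\noindent\textbf{Case 3: staircase type.}
There are no $b_i$. Take $\phi=1$ and $\psi=z$. Since $z^2=s(1-z)$, we have $V=\Q[z^{\pm1},(1-z)^{-1}]$. Let $f_j$ be the north step of $Q$ in row $j$, so that (a) holds.

By (\ref{pascal}), the $R_0$-span of the monomials of all vertices of a path does not change when a corner is flipped. Flips connect all paths, and for the path with vertices $(j,j)$ and $(j+1,j)$ this span is $V$. Hence the monomials of any $2e$ consecutive vertices of a path form an $R_0$-basis of $V$. This gives (b).

Let $f\mapsto\bar f$ be the automorphism $z\mapsto -z/(1-z)$. Its fixed ring in $V$ is $R$, and $\overline{m_{x,y}}=\pm m_{y,x}$. Put $\omega(f,g)=[f,\bar g/(1-z)]_s$. Computing residues gives $\omega(1,1)=0$ and $\omega(z,1)=s$. The form is alternating because $\omega(f,f)=f\bar f\,\omega(1,1)$. Each north step of $Q^*$ is $g=m_{-y',-x'-1}$ for an east step $(x',y')$ of $Q$, and then $\bar g/(1-z)=\pm m^\vee_{x',y'}$. So $\Tr\omega(f_i,g)=\pm e[f_i,m^\vee_{x',y'}]_t$, which is zero by Lemma \ref{annihilator}.
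\end{proof}

We can now prove Theorem \ref{sufficient}.

\begin{proof}
Swaps preserve the product by commutativity, and shifts do so by (\ref{translate}) and Lemma \ref{characters}. Consider a reflection, and let $I$ satisfy $D_I(P)\ne0$. As $P$ is $e$-periodic, the rows of $M_P$ in one residue class modulo $e$ have rank $v$. So $I$ meets each class in exactly $v$ elements.

We have $V\otimes_{R_0}\Omega=\bigoplus_{a\in\Z/e}V_a$, where $V_a$ is the plane on which $s$ acts by $s(z_a)$. The alternating form $\langle\,,\rangle=\Tr\omega$ is perfect over $R_0$, and the planes $V_a$ are mutually orthogonal. Evaluating $b_1,\dots,b_{v-1},f$ at the $v$ roots of $I$ in class $a$ and taking the determinant gives a linear function of the component of $f$ in $V_a$. Write it as $\langle y_a,f\rangle$ with $y_a\in V_a$.

A Vandermonde change of basis replaces the columns $s^jb_i$ by the restrictions of the $b_i$ to the classes. By Lemma \ref{symplectic}(a) and Laplace expansion,
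\[
D_I(Q)=c\,C_I\det\big(\langle y_a,f_j\rangle\big),\qquad D_I(Q^*)=c^*C_I\det\big(\langle y_a,f^*_j\rangle\big),
\]
where $c,c^*\in\Q^\times$ do not depend on $I$, and $C_I$ is the same in both formulas.

Let $\Delta$ be the determinant of $y_0,\dots,y_{e-1},f_0,\dots,f_{e-1}$ in a fixed $R_0$-basis of $V$. By parts (b) and (c) of Lemma \ref{symplectic}, the functionals $\langle\,\cdot\,,f^*_j\rangle$ form a basis of the dual of $V/\sum_jR_0f_j$. So $\det(\langle y_a,f^*_j\rangle)$ is $\Delta$ times a fixed unit of $R_0$. On the other hand, the $y_a$ are pairwise orthogonal. So the Pfaffian of the Gram matrix of the $2e$ vectors above is $\pm\det(\langle y_a,f_j\rangle)$, and this is also $\Delta$ times a fixed unit.

Hence there are $c'\in\Q^\times$ and $r\in\Z$ with $\chi_I(\cO^P\star\cO^{Q^*})=c't^r\chi_I(\cO^P\star\cO^Q)$ for all $I$. Lemma \ref{characters}(c) forces $c't^r=1$, and Lemma \ref{characters}(b) completes the proof.
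\end{proof}

\section{Proof of the Classification}

We first characterize admissible paths by two dimensions. We then attach a matrix to each pair of paths, and show that a nontrivial equality forces those dimensions.

\subsection{Nearly Periodic Paths}

Fix a common divisor $e>1$ of $k$ and $n$. Let $L_Q^+$ be the $B$-span of $L_Q$, and let $L_Q^-=\bigcap_js^jL_Q$ be its largest $B$-subspace. By Lemma \ref{orders}, $\dim_BL_Q^-\le v\le\dim_BL^+_Q$, and both inequalities are strict unless $Q$ is $e$-periodic.

\begin{proposition}\label{nearly}
If $\dim_BL^+_Q=v+1$ and $\dim_BL_Q^-=v-1$, then some translate of $Q$ is $e$-admissible.
\end{proposition}

\begin{proof}
We may assume that $(u,v)\ne(1,1)$. Consider the paths $Q_j=Q+j(u,v)$ for $j\in\Z/e$. Sorting their north steps within each row gives $e$-periodic paths $S_1\le\dots\le S_e$, not all equal. The two families use the same north steps. They also use the same east steps, because the number of paths using the east step $(x,y)$ is the number of north steps with abscissa at most $x$ in row $y-1$, minus that number in row $y$.

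It follows that $L_{S_i}\subseteq L_Q^+$. By Lemma \ref{annihilator}, $L^-_Q$ is orthogonal under $[\,,]_t$ to the east steps of every $Q_j$. It is stable under $s$, so by (\ref{twoforms}) it is also orthogonal to them under $[\,,]_s$. Thus $L^-_Q\subseteq L_{S_i}$.

The paths $S_i$ and $S_{i+1}$ share a vertex. Otherwise $S_1\cup\dots\cup S_i$ and $S_{i+1}\cup\dots\cup S_e$ would be disjoint. Then $Q$, and hence all the $Q_j$, would lie in just one of these two sets, which is impossible. By Lemma \ref{hook}, any two consecutive distinct paths differ by the translates of a reverse hook, and their spaces have sum $L^+_Q$ and intersection $L^-_Q$. If there are only two distinct paths, then a translate of $Q$ has hook type.

Now let $S<S'<S''$ be three consecutive distinct paths, with reverse hooks $\theta$ between $S$ and $S'$, and $\theta'$ between $S'$ and $S''$. By Lemma \ref{hook}(a) applied to $\theta'$, the space $L^-_Q$ contains every north step of $S'$ except those in rows congruent modulo $v$ to the bottom row of $\theta'$. By Lemma \ref{hook}(c) applied to $\theta$, it does not contain the north step of $S'$ in the bottom row of $\theta$. So we may choose $\theta'$ to have the same bottom row as $\theta$.

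Suppose that $\theta$ has a second row. The north steps of $S$ and $S'$ in that row both lie in $L^-_Q$. By (\ref{pascal}), their difference is the north step of $S'$ in the bottom row, a contradiction. So $\theta$ has one row.

Next, use the east steps in one period of $S'$ as coordinates on $F/L_{S'}$. By Lemma \ref{hook}(b), the line $L_Q^+/L_{S'}$ is supported on all the columns of $\theta$, taken modulo $u$. By Lemma \ref{hook}(c), it is supported only on the last column of $\theta'$. So $\theta$ is a single cell, which we translate to $(0,0)$. The hook $\theta'$ starts at $(1,0)$, has at most $u$ columns, and ends in a column divisible by $u$. It therefore ends in column $u$. There the east step of $S'$ has height $v$, since $S'$ contains the east step $(0,0)$.

Thus $\theta=\kappa_0$ and $\theta'=\theta_0$ in the notation of fence type. A fourth distinct path would force this hook to be a single cell as well, contrary to $(u,v)\ne(1,1)$. So the translated path $Q$ has fence type.
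\end{proof}

\subsection{The Matrix of a Pair}

Let $h_i$, for $i\in\Z/n$, be indeterminates. Write $H=\operatorname{diag}(h_i)$ and $\partial_i=\partial/\partial h_i$. For a pair $(P,Q)$, the Cauchy--Binet formula gives
\[
\tau:=\det(M_P^THM_Q)=\sum_ID_I(P)D_I(Q)\prod_{i\in I}h_i.
\]
By Lemma \ref{characters}, $\tau$ is nonzero and is determined by $\cO^P\star\cO^Q$. The \emph{matrix of the pair} is
\[
A=M_Q\,(M_P^THM_Q)^{-1}M_P^T.
\]
Passing to such a generic matrix is an idea of Hartfiel and Loewy \cite{hl}. The column and row spaces of $A$ are spanned by $L_Q$ and $L_P$, and $A$ depends only on these spaces. A swap transposes $A$, and a shift conjugates it by a diagonal matrix. We let $\Gamma$ act on $\Omega(h)$ by permuting the $h_i$ along with the $z_i$, so that $\sigma(A_{ij})=A_{\sigma i,\sigma j}$.

For diagonal $X$ we have $\tau(H+X)=\tau(H)\det(1+XA)$. Hence pairs with proportional polynomials $\tau$ have matrices with equal principal minors. We also have
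\begin{equation}\label{derivative}
A_{ii}=\partial_i\log\tau,\qquad \partial_lA_{ij}=-A_{il}A_{lj}.
\end{equation}
For distinct $i,j,l$, write $c_{ijl}=A_{ij}A_{jl}A_{li}$.

\begin{lemma}\label{nonzero}
The condition $A_{ij}\ne0$ is a $\Gamma$-invariant equivalence relation. If $A$ has no zero entry, then $c_{ijl}+c_{ilj}\ne0$.
\end{lemma}

\begin{proof}
The relation is reflexive because $\tau$ is not constant and $\Gamma$ is transitive. It is symmetric because the affine map $x\mapsto i+j-x$ exchanges $i$ and $j$. It is transitive by (\ref{derivative}).

Suppose that $A$ has no zero entry. As $\tau$ has degree one in each variable, a nontrivial factorization would separate some $h_i$ from some $h_j$, giving $A_{ij}A_{ji}=-\partial_i\partial_j\log\tau=0$. So $\tau$ is irreducible. Then $c_{ijl}+c_{ilj}=\partial_i\partial_j\partial_l\log\tau$ has a pole of order three along $\tau=0$.
\end{proof}

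\begin{lemma}\label{flip}
Let $A^*$ be the matrix obtained from $A$ by a reflection with divisor $e$. Then $c^*_{ijl}=c_{ilj}$ if $i,j,l$ are distinct modulo $e$, and $c^*_{ijl}=c_{ijl}$ otherwise.
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{symplectic}, and put $U^-=\sum_iBb_i$ and $U^+=U^-+B\phi+B\psi$. Both $L_Q$ and $L_{Q^*}$ lie between $U^-$ and $U^+$, and their images in $U^+/U^-$ are orthogonal complements for $\Tr\omega$. Extend scalars to $\Omega(h)$. Then $L_P$ and $U^\pm$ split into pieces $L_a$ and $U_a^\pm$ supported on the classes $a\in\Z/e$.

Pair vectors by $(\ell,f)\mapsto\ell^THf$. This pairing is perfect between $L_P$ and $L_Q$, and $A=\sum_rf_r\ell_r^T$ for any dual bases $(\ell_r)$ and $(f_r)$. Choose a basis of $L_a$ consisting of $v-1$ vectors dual to a basis of $U_a^-$, and one vector $\pi_a$ that annihilates $U^-_a$. The first $v-1$ vectors annihilate a plane in $U_a^+$ complementary to $U^-_a$. The vector $\pi_a$ does not annihilate this plane, since it does not annihilate $L_Q$. Choose a basis $\xi_a,\eta_a$ of the plane with $\pi_a^TH\xi_a=1$, $\pi_a^TH\eta_a=0$ and $\Tr\omega(\xi_a,\eta_a)=1$.

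Modulo $U^-$, the space $L_Q$ has a basis $\xi_b+\sum_aN_{ab}\eta_a$ for some matrix $N$. Its orthogonal complement has the same form with $N^T$ in place of $N$. Hence $A$ and $A^*$ agree inside each class. For $i$ in class $a$ and $j$ in class $b\ne a$, we have
\[
A_{ij}=\eta_a(i)N_{ab}\pi_b(j),\qquad A^*_{ij}=\eta_a(i)N_{ba}\pi_b(j).
\]
The lemma follows.
\end{proof}

Thus a reflection is a simultaneous version, for all classes at once, of the cut-transpose operation of \cite{ahmadieh,cggr}.

\subsection{Twins}

In this subsection, $A$ and $A'$ are the matrices of two pairs with proportional polynomials $\tau$, and neither has a zero entry. For distinct $i,j,l$, define
\[
\alpha_{ijl}=\frac{c'_{ijl}}{c_{ijl}},\qquad
\beta_{ijl}=\frac{c'_{ijl}}{c_{ilj}},\qquad
\gamma_{ijl}=\frac{c_{ilj}}{c_{ijl}},\qquad
\gamma'_{ijl}=\frac{c'_{ilj}}{c'_{ijl}}.
\]
The principal minors of size at most three show that $A_{ij}A_{ji}=A'_{ij}A'_{ji}$, and that $c_{ijl},c_{ilj}$ have the same sum and product as $c'_{ijl},c'_{ilj}$. Hence $\gamma=\alpha/\beta$, $\gamma'=1/(\alpha\beta)$, and
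\begin{equation}\label{dichotomy}
\alpha_{ijl}=1\quad\text{or}\quad\beta_{ijl}=1.
\end{equation}
Each of the four functions has the form $a_{ij}a_{jl}a_{li}$ with $a_{ji}=1/a_{ij}$. So it is inverted by odd permutations of the indices and satisfies
\begin{equation}\label{cocycle}
\alpha_{ijl}/\alpha_{ijl'}=\alpha_{jll'}/\alpha_{ill'},
\end{equation}
and likewise for $\beta$, $\gamma$ and $\gamma'$. By Lemma \ref{nonzero}, $\gamma$ and $\gamma'$ never equal $-1$.

\begin{definition}
Two indices $i\neq j$ are \emph{$\alpha$-twins} if $\alpha_{ijl}=1$ for every other index $l$. We define \emph{$\beta$-twins} in the same way.
\end{definition}

By (\ref{cocycle}), being equal or $\alpha$-twins is a $\Gamma$-invariant equivalence relation.

\begin{lemma}\label{start}
There is a pair of $\alpha$-twins or a pair of $\beta$-twins.
\end{lemma}

\begin{proof}
Let $(i\ j)$ be a transposition in $\Gamma$, and suppose that $\alpha_{ijl}\ne1$ and $\beta_{ijl'}\ne1$. By (\ref{dichotomy}), $\beta_{ijl}=\alpha_{ijl'}=1$. Then (\ref{cocycle}) gives $\alpha_{ill'}\ne\alpha_{jll'}$ and $\beta_{ill'}\ne\beta_{jll'}$. The transposition therefore moves both $\alpha_{ill'}$ and $\beta_{ill'}$, so neither equals $1$. This contradicts (\ref{dichotomy}).
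\end{proof}

\begin{lemma}\label{rankone}
Let $J\ne\Z/n$ be a class of $\alpha$-twins. Then $A[J,J^c]$ and $A[J^c,J]$ have rank one.
\end{lemma}

\begin{proof}
For each index $i$, let $X_i$ be the graph on the indices outside the class of $i$ in which $l$ and $l'$ are adjacent when $\alpha_{ill'}\ne1$. It has no isolated vertices.

We claim that these graphs are connected. If not, all of them are disconnected, because $\Gamma$ is transitive. Choose $i$ and a component $C$ of $X_i$ with $|C|$ as small as possible, and let $l,l'\in C$ be adjacent. For $o\notin C$ with $o\neq i$, we have $\alpha_{iol}=\alpha_{iol'}=1$, so $\alpha_{oll'}=\alpha_{ill'}\ne1$ by (\ref{cocycle}). Thus in $X_l$ the vertex $l'$ is adjacent to every index outside $C$. Any other component of $X_l$ lies in $C\setminus\{l,l'\}$, contradicting minimality.

Now let $i,j\in J$ be distinct, let $l,l'$ be adjacent in $X_i$, and put $x=\alpha_{ill'}=\alpha_{jll'}\neq 1$. By (\ref{derivative}),
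\[
-\partial_{l'}\log c_{ijl}=\frac{A_{il'}A_{l'j}}{A_{ij}}+\frac{A_{jl'}A_{l'l}}{A_{jl}}+\frac{A_{ll'}A_{l'i}}{A_{li}}.
\]
Replacing $A$ by $A'$ multiplies these three terms by $1$, $1/x$ and $x$. It does not change their sum, since $c'_{ijl}=c_{ijl}$. Also $x=\gamma_{ill'}$ by (\ref{dichotomy}). Therefore
\[
\frac{A_{jl'}A_{l'l}}{A_{jl}}=x\,\frac{A_{ll'}A_{l'i}}{A_{li}}=\frac{A_{il'}A_{l'l}}{A_{il}}.
\]
So $A_{jl}/A_{il}=A_{jl'}/A_{il'}$. By connectedness, this ratio is constant on $J^c$. Transposing both matrices gives the other assertion.
\end{proof}

Suppose now that the classes of $\alpha$-twins are the residue classes modulo $e$, with $1<e<n$. On triples that are distinct modulo $e$, the value of $\alpha$ depends only on the residues by (\ref{cocycle}). The same holds for $\gamma$ by Lemma \ref{rankone}, and hence for $\beta$ and $\gamma'$. So all four are functions on triples in $\Z/e$. They are computed from the principal submatrices $\bar A$ and $\bar A'$ on a set of representatives. Every invertible affine map of $\Z/e$ is induced by $\Gamma$, and $\Z/e$ has no $\alpha$-twins.

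\begin{lemma}\label{continue}
In this situation, $\Z/e$ contains a pair of $\beta$-twins.
\end{lemma}

\begin{proof}
Suppose that $\Z/e$ has no twins of either kind. Then $e\ge4$ by (\ref{dichotomy}). Neither $\alpha$ nor $\beta$ is identically $1$, so $\bar A$ has a cut by Theorem \ref{loewy}. As in \cite{cggr}, we examine a cut $J$ of least size.

\medskip\noindent\textbf{Step 1: $|J|=2$.}
Suppose that $|J|\ge3$, and let $l\notin J$. The principal submatrix on $J\cup\{l\}$ has no cut, since the side not containing $l$ would be a smaller cut of $\bar A$. By Theorem \ref{loewy}, either $\alpha$ or $\beta$ is identically $1$ on $J\cup\{l\}$. As there are no twins, both alternatives occur. Say $\alpha=1$ on $J\cup\{l\}$ and $\beta=1$ on $J\cup\{l'\}$.

Then $\gamma=1$ on $J$. For distinct $i,j\in J$, the value $\gamma_{ijo}$ is the same for all $o\notin J$. It is not $1$, or else $i,j$ would be twins by (\ref{dichotomy}). So $\alpha_{ijl'}\ne1=\alpha_{ijl}$ and $\beta_{ijl}\ne1=\beta_{ijl'}$. By (\ref{cocycle}), the maps $i\mapsto\alpha_{ill'}$ and $i\mapsto\beta_{ill'}$ are injective on $J$. Since $|J|\ge3$, some $i$ violates (\ref{dichotomy}).

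\medskip\noindent\textbf{Step 2: two graphs.}
Let $Y$ be the graph on $\Z/e$ whose edges are the pairs $\{i,j\}$ for which $\gamma_{ijl}$ does not depend on $l$. Write $\gamma_{ij}$ for this value. A cut of size two is an edge, so $Y$ has an edge. We have $\gamma_{ij}\ne1$ because there are no twins. Hence
\begin{equation}\label{square}
\gamma_{ij}^2\ne1.
\end{equation}

If $a,b$ are distinct neighbors of $0$, then $\gamma_{0a}=\gamma_{0ab}=1/\gamma_{0b}$. By (\ref{square}), $0$ has at most two neighbors. As $Y$ is invariant under the affine group, the set of neighbors is $\{e/2\}$, or $\{a,-a\}$ with $a\ne-a$.

By (\ref{cocycle}), sliding one index of $\gamma$ along an edge that avoids the other two indices does not change the value. Suppose that the neighbors are $\pm a$ and that some $l$ lies outside the subgroup generated by $a$. Sliding along $a,2a,\dots,-a$ gives $\gamma_{0al}=\gamma_{0,-a,l}$, so $\gamma_{0a}=1/\gamma_{0a}$, contrary to (\ref{square}). Thus $a$ is a unit, and affine invariance gives $a=\pm1$.

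So $Y$ is either the matching with edges $\{i,i+e/2\}$ or the cycle with edges $\{i,i+1\}$. The same reasoning applies to the graph $Y'$ defined by $\gamma'$.

\medskip\noindent\textbf{Step 3: the contradiction.}
We have $\gamma'=\gamma$ on triples with $\alpha=1$, and $\gamma'=1/\gamma$ on triples with $\beta=1$. Every pair lies in triples of both kinds. So by (\ref{square}), $Y$ and $Y'$ have no common edge. By symmetry, we may assume that $Y$ is the cycle and $Y'$ is the matching.

Sliding gives $\gamma_{0,e/2,-1}=\gamma_{01}$ and $\gamma_{0,e/2,1}=1/\gamma_{01}$. The map $i\mapsto-i$ exchanges these two triples, so either $\gamma'=\gamma$ on both or $\gamma'=1/\gamma$ on both. But $\gamma'$ takes the same value on them, since $\{0,e/2\}$ is an edge of $Y'$. This contradicts (\ref{square}).
\end{proof}

\subsection{Proof for All Pairs}

We first treat the special case in which all indices are twins.

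\begin{lemma}\label{end}
If $A$ and $A'$ have no zero entry and $\alpha$ is identically $1$, then $(P',Q')$ is a shift of $(P,Q)$.
\end{lemma}

\begin{proof}
The hypothesis says that $A'=ZAZ^{-1}$ for a diagonal matrix $Z$. Comparing column and row spaces shows that the $E$-linear conditions
\[
fL_Q\subseteq L_{Q'},\qquad fL_{P'}\subseteq L_P
\]
on $f\in F$ have a nonzero solution after extending scalars to $\Omega(h)$. So they have a nonzero solution in $F$. By Lemma \ref{orders}, $Q'=Q+w$ and $P'=P-w'$ for some $w,w'\in\Z^2$.

Now $f/m_w$ preserves $L_Q$ and $f/m_{w'}$ preserves $L_P$. The elements of $F$ preserving $L_Q$ form a proper subfield containing $E$. By Lemmas \ref{galois} and \ref{orders}, it is the field $B$ for some $e_1$ such that $Q$ is $e_1$-periodic. Define $e_2$ likewise for $P$, and let $e$ be the least common multiple of $e_1$ and $e_2$.

Then $m_{w-w'}$ is a rational function of the corresponding $s$. It has no zero or pole outside $s\in\{0,\infty\}$, so it is a power of $s$. Thus $w-w'$ is a multiple of $(n-k,k)/e$, and is therefore the sum of a translation preserving $P$ and a translation preserving $Q$. So we may take $w=w'$.
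\end{proof}

Finally, we prove Theorem \ref{main}.

\begin{proof}
One direction is Theorem \ref{sufficient}. For the other, we show by induction on $n$ that two pairs with proportional polynomials $\tau$ are connected by moves.

By Lemmas \ref{nonzero} and \ref{galois}, there is a divisor $e_0$ of $n$ such that $A_{ij}\ne0$ exactly when $i\equiv j\pmod{e_0}$. The same divisor works for $A'$, since $A_{ij}A_{ji}=A'_{ij}A'_{ji}$.

\medskip\noindent\textbf{Case 1: $e_0>1$.}
Both matrices are block diagonal, so their row and column spaces split along the classes. The pieces have equal dimension by Galois symmetry, so $e_0\mid k$. The four spaces are then stable under the corresponding $s$, and all four paths are $e_0$-periodic. The diagonal blocks on the class of $0$ are the matrices of the same two pairs, regarded as pairs for $\Gr(k/e_0,n/e_0)$. These blocks have equal diagonals, so their polynomials $\tau$ are proportional by (\ref{derivative}). By induction, the pairs are connected by moves for the smaller Grassmannian. Each of these is also a move for $\Gr(k,n)$.

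\medskip\noindent\textbf{Case 2: $e_0=1$.}
Moves preserve $\tau$, so no matrix obtained by moves has a zero entry. Swapping $P'$ and $Q'$ turns $\beta$-twins into $\alpha$-twins. So by Lemma \ref{start} we may assume that $\alpha$-twins exist. By Lemma \ref{galois}, their classes are the residue classes modulo a common divisor $e$ of $k$ and $n$. We argue by a second induction, on $e$. The case $e=1$ is Lemma \ref{end}.

Let $e>1$ and let $J$ be a class. The rows of $M_Q$ in $J$ have rank $\dim_BL_Q^+$. The vectors of $L_Q\otimes\Omega$ supported on $J$ form a space of dimension $\dim_BL_Q^-$, so the rows in $J^c$ have rank $k-\dim_BL^-_Q$. The same holds for $P$. Sylvester's rank inequality, applied to the two submatrices in Lemma \ref{rankone}, gives
\[
\dim_BL_Q^+-\dim_BL_P^-\le1,\qquad \dim_BL_P^+-\dim_BL_Q^-\le1.
\]
Hence at least one of $P,Q$ is $e$-periodic. They are not both $e$-periodic, because then $A$ would be block diagonal. Swapping both pairs only inverts $\alpha$, so we may assume that $P$ is $e$-periodic and $Q$ is not. Then $\dim_BL^\pm_Q=v\pm1$.

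By Proposition \ref{nearly}, after a shift, which does not change any $c_{ijl}$, we may reflect $(P,Q)$ to $(P,Q^*)$. Let $\alpha^*=c'/c^*$ be the new function $\alpha$. By Lemma \ref{flip}, $\alpha^*=\beta$ on triples that are distinct modulo $e$, and $\alpha^*=\alpha=1$ on all other triples. So all old twins are $\alpha^*$-twins, and by Lemma \ref{continue} at least two old classes merge. The number of classes has decreased, and the induction is complete.
\end{proof}

\end{document}
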